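\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ZI}{ZI}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\colim}{colim}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\C}{\cat{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ot}{\otimes}

\begin{document}
\title{Hyperlocal sheaf representation of all monoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  No hypothesis is needed to represent a small monoidal category by a sheaf of local ones.
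  It is always monoidally equivalent to the global sections of a sheaf, on a spectral space, whose stalks are $\bigvee$-local and have an indecomposable projective tensor unit.
  This removes both the joins and the spatiality assumed by Barbosa and Heunen, and strengthens their conclusion.
  The representation preserves whichever nonempty finite universal joins of central idempotents exist, and it locally splits every nonempty finite central cover of the unit.
  Counterexamples show that none of the words `nonempty', `finite', and `central' can be omitted.
\end{abstract}
\maketitle

\section{Introduction}

A sheaf representation trades one complicated structure for a continuous family of simple ones.
It should ask little of the structure and promise much about the stalks.
For example, every commutative ring consists of the global sections of a sheaf of local rings.
This article proves an equally unconditional theorem for monoidal categories.

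Barbosa and Heunen~\cite{bh} measure how far a monoidal category $\C$ decomposes by its semilattice $\ZI(\C)$ of \emph{central idempotents}.
They call $\C$ \emph{$\vee$-local} when the top element is not a finite join of smaller elements, and \emph{$\bigvee$-local} when it is not any join of smaller elements.
Their Theorem~8.3 provides $\vee$-local stalks if $\C$ has universal finite joins of central idempotents.
Their Theorem~9.4 provides $\bigvee$-local stalks if $\C$ has universal joins of all sizes and the frame $\ZI(\C)$ is spatial.
They ask~\cite[Section~14]{bh} whether one can do without the joins, whether one can do without spatiality, and whether the tensor unit $I$ can be made projective in the stalks, as it can for toposes.

Call a monoidal category \emph{hyperlocal} when it is $\bigvee$-local and $\Hom(I,-)$ turns finite jointly epic families into jointly surjective ones.
Hyperlocal stalks are only half of what one wants, because a join or an epimorphism can be destroyed just by enlarging a category.
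A representation should also respect the decompositions that $\C$ already has.
These are its \emph{covers}: families $e_i \colon E_i \to I$ that exhibit every object $A$ as the objects $E_i \ot A$ glued along the objects $E_i \ot E_j \ot A$.
A morphism into $I$ is \emph{central} when it lifts to the Drinfeld centre, which is automatic if $\C$ is braided.
The main results are as follows.

\begin{theoremA}
  For every small monoidal category $\C$ there is a sheaf of hyperlocal monoidal categories on a spectral space whose category of global sections is monoidally equivalent to $\C$. Moreover:
  \begin{itemize}
    \item the functors from $\C$ to the stalks preserve central idempotents, and send their nonempty finite universal joins to joins;
    \item a nonempty finite set of central morphisms into $I$ is jointly epic in every stalk if and only if it is a cover.
  \end{itemize}
\end{theoremA}

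\begin{theoremB}
  Every small monoidal category also has a representation on a spectral space with $\bigvee$-local stalks in which all its nonempty finite universal joins of central idempotents remain universal joins.
\end{theoremB}

Either theorem implies both representation theorems of~\cite{bh}, as stated there.
The last point of Theorem~A is optimal: in any representation with hyperlocal stalks, a finite family into $I$ that is jointly epic in every stalk is a cover.
The two theorems cannot be merged, as we show by example.

The stalks used here are larger than the filter quotients $\C\|_x$ of~\cite{bh}, and they have to be, even for stiff symmetric categories.
However, for braided categories with universal joins we show that filter quotients do suffice, whether or not the frame is spatial (Theorem~\ref{thm:frames}).
Two of our examples bear on the proof in~\cite{bh}.
The presheaf used there glues morphisms but need not glue objects, and without a braiding its stalks need not be local.
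Theorem~B covers those cases too.

The models for these results are the representations of toposes by Lambek and Moerdijk~\cite{lm} and by Awodey~\cite{awodey}.
Theorem~A is a monoidal analogue of the latter but does not contain it, since our stalks need not be toposes when $\C$ is one.
We split covers by adjoining generic sections.
This idea goes back to Deligne~\cite{deligne} for linear categories in characteristic zero, see also Sch\"appi~\cite{schappi}.
We use a braided form of the monoidal indeterminates of Hermida and Tennent~\cite{ht}, which needs no linear structure.
Brandenburg~\cite{brandenburg} localises locally finitely presentable symmetric monoidal categories at certain morphisms into $I$ and glues along binary covers.
Proposition~\ref{prop:covers} is a counterpart of this for morphisms in arbitrary monoidal categories.
Our base space is built from a kind of Zariski spectrum.
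For presentably symmetric monoidal categories, Liang and Zou~\cite{lz} define such a spectrum from subobjects of $I$ instead.

Section~\ref{sec:covers} introduces covers, and Section~\ref{sec:generic} adjoins generic sections.
Sections~\ref{sec:base} and~\ref{sec:sheaf} construct the spectrum and recover $\C$ from its structure sheaf.
Two formal enlargements then follow: Section~\ref{sec:local} makes the stalks $\bigvee$-local and proves Theorem~B, and Section~\ref{sec:projective} makes the unit projective and proves Theorem~A.
Section~\ref{sec:frames} treats filter quotients over non-spatial frames.
Section~\ref{sec:counter} contains the counterexamples, and Section~\ref{sec:further} some open questions.

\section{Covers}\label{sec:covers}

This section fixes terminology and proves the closure properties of covers that are needed for gluing.
Throughout, $\C$ is a small monoidal category, which we may take to be strict.
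Objects also denote their identity morphisms.

A \emph{sheaf of monoidal categories} on a space $X$ is a presheaf $F$ of monoidal categories and strict monoidal functors whose objects and morphisms both form sheaves of sets.
Stalks, limits, and sheafification are computed on these sets.
A \emph{representation} of $\C$ is such a sheaf with a monoidal equivalence $\C \simeq F(X)$.
Its \emph{germ functors} $\C \to F_x$ are jointly faithful.

\begin{definition}
  A \emph{central morphism} is a morphism $e \colon E \to I$ with an invertible half-braiding $\sigma_A \colon E \ot A \to A \ot E$ such that $(A \ot e) \circ \sigma_A = e \ot A$.
  A \emph{central idempotent} is a central morphism $u \colon U \to I$ for which $u \ot U$ and $U \ot u$ are equal and invertible.
\end{definition}

Both classes are closed under tensor products.
For central idempotents, write $u \leq v$ when $u = v \circ m$ for some $m$.
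Then $(U \ot m) \circ (U \ot u)^{-1}$ inverts $U \ot v$, so this is the order of~\cite[Proposition~2.3]{bh}.
The associated partially ordered set is the semilattice $\ZI(\C)$.
In particular, a central idempotent with a section is invertible.

\begin{lemma}\label{lem:central}
  The half-braiding of a central idempotent is unique.
  A strict monoidal functor that is the identity on objects preserves central idempotents.
\end{lemma}
\begin{proof}
  We have
  \[
    \sigma_A \circ (U \ot A \ot u)
    = (A \ot U \ot u) \circ (\sigma_A \ot U)
    = (A \ot u \ot U) \circ (\sigma_A \ot U)
    = u \ot A \ot U,
  \]
  and the second expression is invertible.
  So $\sigma_A = (u \ot A \ot U) \circ (U \ot A \ot u)^{-1}$.
  This formula shows that $\sigma$ is also natural in the codomain of such a functor.
\end{proof}

\begin{definition}
  A monoidal category is \emph{$\bigvee$-local} if it has at least two central idempotents, and $\bigvee u_i = 1$ implies $u_i = 1$ for some $i$.
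  It is \emph{hyperlocal} if, in addition, every morphism $I \to B$ factors through a member of any given finite jointly epic family into $B$.
\end{definition}

For $\bigvee$-locality it suffices that there is a largest central idempotent other than $1$.
The additional condition, applied to single epimorphisms and to coproduct injections, makes $I$ projective and indecomposable.

Say that an equation $f = g$ \emph{holds on} $e \colon E \to I$ when $e \ot f = e \ot g$.
It then holds on every morphism that factors through $e$.
If $e$ is central, then
\begin{equation}\label{eq:discard}
  X \ot e \ot Y = (e \ot X \ot Y) \circ (\sigma_X^{-1} \ot Y),
\end{equation}
so it does not matter where in the domain the discarded factor $E$ is inserted.
We use this without further comment.

A morphism $A \to B$ \emph{over} $e$ is a morphism $f \colon E \ot A \to B$.
Its \emph{restriction} along $m \colon D \to E$ is the morphism $f \circ (m \ot A)$ over $e \circ m$.
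When a domain $E_1 \ot \cdots \ot E_n \ot A$ is understood, $f^{(k)}$ denotes the morphism that discards each $E_i$ with $i \neq k$ using $e_i$, and then applies $f$.
Likewise $f^{(k,l)}$, for $k<l$, retains two factors.

\begin{definition}
  Morphisms $f,g \colon A \to B$ over $e$ and $d$ \emph{agree}, written $f \approx g$, if $f^{(1)} = g^{(2)} \colon E \ot D \ot A \to B$.
\end{definition}

Agreement is stable under restriction on either side.
Over central morphisms it is symmetric: precompose with the half-braiding $D \ot E \to E \ot D$.
It need not be reflexive.

An object $A$ \emph{lies under} a central idempotent $w$ if $w \ot A$ is invertible.
This holds for every object $W \ot Y$, and by~\eqref{eq:discard} it passes from $A$ to $X \ot A$.

\begin{definition}
  A family $e_i \colon E_i \to I$ \emph{covers} a central idempotent $w$ if the following holds for all $A$ under $w$ and all $B$.
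  Whenever morphisms $f_i \colon A \to B$ over $e_i$ satisfy $f_i \approx f_j$ for all $i$ and $j$, including $i=j$, there is a unique $f \colon A \to B$ with $f_i = e_i \ot f$.

  A \emph{cover} is a family that covers $1$.
  If central idempotents $u_i \leq w$ cover $w$, then $w$ is their \emph{universal join}.
\end{definition}

Because $U_i \ot W \simeq U_i$, a universal join means that morphisms $A \ot U_i \to B$ that coincide on all $A \ot U_i \ot U_j$ extend uniquely to $A \ot W$.
This is the colimit condition of~\cite[Definition~3.1]{bh} for a single family; we do not require the pullback condition there.
Uniqueness lets us \emph{cancel} a family that covers $w$: an equation whose domain lies under $w$ is true once it holds on every $e_i$.

\begin{lemma}\label{lem:necessary}
  If a family $e_i \colon E_i \to I$ has a split epic member in every stalk of some representation of $\C$, then it is a cover.
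\end{lemma}
\begin{proof}
  The base space is covered by open sets over each of which some $e_i$ has a section $s$.
  Given agreeing $f_i$, the required $f$ must equal $f_i \circ (s \ot A)$ over such an open set.
  If $s'$ is a local section of $e_j$, precomposing $f_i^{(1)} = f_j^{(2)}$ with $s \ot s' \ot A$ shows that these local definitions are compatible.
  Precomposing with $s \ot E_j \ot A$ shows that $e_j \ot f = f_j$.
\end{proof}

There are no diagonals $D \to D \ot D$ in general.
The next lemma is the substitute.

\begin{lemma}\label{lem:share}
  Let $(e_i)$ and $(d_k)$ be families of central morphisms, let $(e_i)$ cover $w$, and let $A$ lie under $w$.
  If morphisms $f_{ik} \colon A \to B$ over $e_i \ot d_k$ all agree, then the equation
  \[
    f_{ik}^{(1,3)} = f_{jk}^{(2,3)} \colon E_i \ot E_j \ot D_k \ot A \to B
  \]
  holds on every $d_l$.
\end{lemma}
\begin{proof}
  With domain $E_i \ot E_j \ot D_k \ot E_h \ot D_l \ot A$, both $f_{ik}^{(1,3)}$ and $f_{jk}^{(2,3)}$ equal $f_{hl}^{(4,5)}$.
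  So the equation holds on every $e_h \ot d_l$.
  Cancel the family $(e_h)$.
\end{proof}

\begin{lemma}\label{lem:powers}
  Consider families of central morphisms.
  \begin{itemize}
    \item If $(e_i)$ and $(d_k)$ cover $w$, then so does $(e_i \ot d_k)$.
    \item If $(d_k)$ covers $w$ and each $d_k$ factors through some $e_i$, then $(e_i)$ covers $w$.
    \item If a nonempty finite family $(e_i)$ covers $w$, then so does $(e_i^{\ot n})$ for $n \geq 1$.
  \end{itemize}
\end{lemma}
\begin{proof}
  In the first two points uniqueness is immediate, so we prove existence.

  Let $f_{ik}$ agree.
  By Lemma~\ref{lem:share}, after cancelling $(d_l)$, the $f_{ik}$ for fixed $k$ agree as morphisms $D_k \ot A \to B$ over $e_i$.
  Hence $f_{ik} = e_i \ot g_k$.
  The equation $g_k^{(1)} = g_l^{(2)}$ holds on all $e_i \ot e_j$, and is therefore true.
  So $g_k = d_k \ot f$ and $f_{ik} = e_i \ot d_k \ot f$.

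  Next let $f_i$ over $e_i$ agree.
  Restricting them gives morphisms $g_k$ over $d_k$ that agree with each other and with all $f_i$.
  Hence $g_k = d_k \ot f$.
  Now $g_k \approx f_i$ says that $e_i \ot f = f_i$ holds on $d_k$.
  Cancel $(d_k)$.

  Finally, suppose $(e_i)$ has $m$ members.
  The products $e_{i_1} \ot \cdots \ot e_{i_{mn}}$ cover $w$ by the first point.
  In each of them some index $i$ occurs $n$ times, so it factors through $e_i^{\ot n}$.
  Apply the second point.
\end{proof}

\section{Generic sections}\label{sec:generic}

This section adjoins sections to central morphisms, and determines which of the new morphisms are independent of the chosen sections.
Fix a set $\E$ of central morphisms that contains all central idempotents.

An \emph{alphabet} is a set $\lambda$ with a function $l \mapsto e_l$ to $\E$.
A word $p = l_1 \cdots l_n$ gives a central morphism $e_p = e_{l_1} \ot \cdots \ot e_{l_n} \colon E_p \to I$, with half-braiding $\sigma^p$.
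The centre of $\C$ is braided, so any braid that rearranges $p$ into $q$ gives an isomorphism $E_p \to E_q$.
Deleting letters gives a morphism from $E_p$ to the object of a subword.
A \emph{structural morphism} $p \to q$ is a composite $\gamma$ of braids and deletions.
It lies in the centre and satisfies $e_q \circ \gamma = e_p$.

By naturality of the braiding, a braid followed by a deletion equals the deletion of the same strands followed by the braid on the surviving ones.
Hence every structural morphism $p \to q$ is a deletion followed by a braid.
Moving the deleted strands to the left, it can also be written as
\begin{equation}\label{eq:normal}
  (e_r \ot E_q) \circ \beta \qquad \text{for a braid } \beta \colon p \to rq.
\end{equation}
Two structural morphisms into $q$ can therefore be completed to a commuting square of structural morphisms, with vertex of the form $rr'q$.

\begin{definition}
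  The category $\C[\lambda]$ has the objects of $\C$.
  A morphism $A \to B$ is a class $[p,f]$, also written $[f]$, where $p$ is a word in $\lambda$ and $f \colon A \to B$ is a morphism over $e_p$.
  Two pairs are identified when they have equal restrictions along structural morphisms out of a common word.
  Composition is
  \[
    [q,g] \circ [p,f] = [qp,\, g \circ (E_q \ot f)].
  \]
\end{definition}

The commuting squares make the identification transitive.
Composition is well defined because structural morphisms are closed under tensor products.
The empty word gives a functor $\C \to \C[\lambda]$, and $[l,E_l] \colon I \to E_l$ is a section of $e_l$.

\begin{lemma}
  The category $\C[\lambda]$ is strict monoidal, with
  \[
    [p,f] \ot X = [p,\, f \ot X],
    \qquad
    X \ot [p,f] = [p,\, (X \ot f) \circ (\sigma^p_X \ot A)].
  \]
  A function $\lambda \to \lambda'$ over $\E$ induces a strict monoidal functor $\C[\lambda] \to \C[\lambda']$.
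\end{lemma}
\begin{proof}
  Both operations are well defined because structural morphisms lie in the centre.
  They are functorial because $\sigma^{qp}_X = (\sigma^q_X \ot E_p) \circ (E_q \ot \sigma^p_X)$.
  They commute with each other, and are unital and associative in $X$ by the half-braiding axiom.
  For the interchange law, take $[p,f] \colon A \to B$ and $[q,g] \colon A' \to B'$, and set $h = (f \ot g) \circ (E_p \ot \sigma^q_A \ot A')$.
  Using naturality of $\sigma^q$ in the second line:
  \begin{align*}
    ([p,f] \ot B') \circ (A \ot [q,g]) &= [pq,\, h], \\
    (B \ot [q,g]) \circ ([p,f] \ot A') &= [qp,\, h \circ (\sigma^q_{E_p} \ot A \ot A')].
  \end{align*}
  These representatives differ by a braid.
  The last statement follows by relabelling words.
\end{proof}

Write $f \approx_\lambda g$ when the equation $f^{(1)} = g^{(2)}$ holds on $e_r$ for some word $r$ in $\lambda$.

\begin{lemma}\label{lem:disjoint}
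  If $f \approx_\lambda g$, then $[p,f] = [q,g]$ in $\C[\lambda]$.
  The converse holds when $p$ and $q$ have no letter in common.
\end{lemma}
\begin{proof}
  For the first statement, use the two deletions out of $rpq$.

  Conversely, let $f$ and $g$ have equal restrictions along $\gamma$ and $\gamma'$.
  By~\eqref{eq:normal}, after precomposing both with a braid, we may assume that their domain is a word $r'q$ and that $\gamma' = e_{r'} \ot E_q$.
  Write $\gamma \colon r'q \to p$ as a deletion followed by a braid.
  No letter of $q$ occurs in $p$, so all of $q$ is deleted.
  Thus $\gamma = \gamma'' \ot e_q$ for a structural $\gamma'' \colon r' \to p$.
  Precomposing with a braid on $r'$ preserves the form of $\gamma'$.
  So by~\eqref{eq:normal} we may also assume that $r' = rp$ and $\gamma'' = e_r \ot E_p$.
  The equality of restrictions now reads $e_r \ot f^{(1)} = e_r \ot g^{(2)}$.
\end{proof}

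\begin{definition}
  Let $\iota_0,\iota_1 \colon \C[\lambda] \to \C[\lambda \times \{0,1\}]$ be induced by the two inclusions.
  Their equaliser is the monoidal subcategory $\C_\lambda \subseteq \C[\lambda]$.
\end{definition}

\begin{corollary}\label{cor:invariant}
  The category $\C_\lambda$ is also the pullback of $\iota_0$ and $\iota_1$, and
  \[
    f \approx_\lambda g
    \iff \iota_0[f] = \iota_1[g]
    \iff [f] = [g] \text{ and this morphism lies in } \C_\lambda.
  \]
\end{corollary}
\begin{proof}
  The first equivalence is Lemma~\ref{lem:disjoint}.
  The rest holds because the projection $\lambda \times \{0,1\} \to \lambda$ induces a common retraction of $\iota_0$ and $\iota_1$.
\end{proof}

The functor $\C \to \C[\lambda]$ preserves central idempotents by Lemma~\ref{lem:central}.
It also respects their joins.

\begin{lemma}\label{lem:joins}
  If $w$ is a universal join of $u_1,\ldots,u_n$ in $\C$, then $w$ is their join in $\ZI(\C[\lambda])$.
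\end{lemma}
\begin{proof}
  Let $v = [q,g] \colon V \to I$ be a central idempotent of $\C[\lambda]$, and let $u_i = v \circ m_i$ with $m_i = [p_i,f_i]$.
  Since $u_i$ is represented over the empty word, Lemma~\ref{lem:disjoint} shows that
  \begin{equation}\label{eq:factor}
    g \circ (E_q \ot f_i) = e_q \ot e_{p_i} \ot u_i
  \end{equation}
  holds on some $e_{r_i}$.
  After replacing $f_i$ by $e_{r_i} \ot f_i$, it holds outright.
  This equation in $\C$ does not depend on how the letters are labelled.
  Hence $\iota_0(v) \circ \iota_k(m_i) = u_i$ for both $k=0$ and $k=1$.

  Precomposing $V \ot \iota_0(v) = \iota_0(v) \ot V$ with $\iota_0(m_i) \ot \iota_1(m_j)$ now gives $\iota_0(m_i \ot u_j) = \iota_1(u_i \ot m_j)$.
  By Corollary~\ref{cor:invariant},
  \[
    f_i \circ (E_{p_i} \ot U_i \ot u_j) \approx_\lambda f_j \circ (E_{p_j} \ot u_i \ot U_j).
  \]
  Choose one word $r$ that witnesses this for all $i$ and $j$, and set $p = rp_1 \cdots p_n$.
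  Let $h_i \colon E_p \ot U_i \to V$ be the restriction of $f_i$ along the deletion that retains the block $p_i$.
  Then $h_i$ and $h_j$ coincide on $E_p \ot U_i \ot U_j$.
  For $i \neq j$ this is the choice of $r$, and for $i = j$ it follows from $u_i \ot U_i = U_i \ot u_i$.

  So the $h_i$ extend to $h \colon E_p \ot W \to V$.
  Uniqueness of extensions and~\eqref{eq:factor} give $g \circ (E_q \ot h) = e_q \ot e_p \ot w$.
  Thus $w = v \circ [p,h]$, and $w \leq v$.
\end{proof}

\section{Base space}\label{sec:base}

In this section we let the categories $\C_\lambda$ determine their own spectrum.
Regard subsets of $\E$ as alphabets.
Below, $a$ and $b$ are finite subsets of $\E$, and $K$ is a \emph{nonempty} finite subset.
Abbreviate $b \cup \{e\}$ to $b,e$.

\begin{definition}
  Write $a \vdash K$ when
  \[
    \C_b(A,B) \longrightarrow \prod_{e \in K} \C_{b,e}(A,B) \rightrightarrows \prod_{e,e' \in K} \C_{b,e,e'}(A,B)
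  \]
  is an equaliser for all $b \supseteq a$ and all objects $A$ and $B$.
  The \emph{spectrum} $Z$ consists of those $z \subseteq \E$ that meet $K$ whenever $a \subseteq z$ and $a \vdash K$.
  Its basic open sets are $O_a = \{z \in Z \mid a \subseteq z\}$.
\end{definition}

The set $Z$ is closed in the Cantor cube $2^\E$.
So it is a patch-closed subspace of a power of the Sierpi\'nski space, and hence spectral~\cite{hochster}.
The point $\E$ lies in every nonempty open set, so locally constant functions on open sets are constant.

\begin{lemma}\label{lem:saturated}
  If $e_p$ factors through $e \in \E$ for a word $p$ in $a$, then $a \vdash \{e\}$.
  Consequently, if an alphabet $\lambda$ has image $z \in Z$, then $e \in \E$ has a section in $\C[\lambda]$ exactly when $e \in z$.
\end{lemma}
\begin{proof}
  We must show that $\C_b \to \C_{b,e}$ is bijective on morphisms.
  Substituting $p$ for $e$ turns any word $q$ in $b,e$ into a word $q'$ in $b$ such that $e_{q'}$ factors through $e_q$.
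  So the relations $\approx_{b,e}$ and $\approx_b$ coincide, which gives injectivity by Corollary~\ref{cor:invariant}.
  Now suppose that $f$ lies over $e_q$ and $f \approx_{b,e} f$.
  Its restriction $f'$ over $e_{q'}$ satisfies $f' \approx_{b,e} f$ and $f' \approx_b f'$.
  This gives surjectivity.

  Members of $z$ have sections in $\C[\lambda]$ by construction.
  Conversely, if $e \circ [q,g] = I$, then Lemma~\ref{lem:disjoint} gives a word $r$ with $e \circ (e_r \ot g) = e_{rq}$.
  So $e \in z$ by the first statement.
\end{proof}

The next proposition is the main gluing step.

\begin{proposition}\label{prop:covers}
  If $K$ covers a central idempotent $w$, then $\{w\} \vdash K$.
  In particular, if $K$ is a cover, then it meets every point of $Z$.
\end{proposition}
\begin{proof}
  Let $w \in b$, and let $d$ be the tensor product of the members of $b$ in some order.
  For a word $p$ in $b,e$ and all large $n$, there is a structural morphism from $e^{\ot n} \ot d^{\ot n}$ to $e_p$.
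  The family $(e^{\ot n})_{e \in K}$ covers $w$ by Lemma~\ref{lem:powers}, and the domain of $d$ has $W$ as a tensor factor.
  So an equation that holds on every $e^{\ot n} \ot d^{\ot n}$ holds on $d^{\ot n}$.
  Therefore
  \begin{equation}\label{eq:separated}
    f \approx_{b,e} g \text{ for all } e \in K \quad\implies\quad f \approx_b g.
  \end{equation}
  By Corollary~\ref{cor:invariant}, the first map in the equaliser diagram is injective.

  Now take a compatible family $[f_e] \in \C_{b,e}(A,B)$, so that $f_e \approx_{b,e,e'} f_{e'}$.
  After replacing each $f_e$ by $e^{\ot m} \ot d^{\ot m} \ot f_e$ for large $m$, we have $f_e \approx f_{e'}$ for all $e,e' \in K$.
  After restricting along structural morphisms, we may also assume that $f_e$ lies over $e^{\ot n} \ot c$, where $c = d^{\ot n} \colon D \to I$ and $n \geq 1$ is independent of $e$.
  Apply Lemma~\ref{lem:share} to $(e^{\ot n})$ and the one-element family $c$.
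  It shows that the morphisms
  \[
    f'_e = f_e \circ (E^{\ot n} \ot c \ot D \ot A)
  \]
  agree when regarded as morphisms $D \ot D \ot A \to B$ over $e^{\ot n}$.
  Since $D \ot D \ot A$ lies under $w$, there is $f \colon D \ot D \ot A \to B$ with $f'_e = e^{\ot n} \ot f$.

  Regard $f$ as a morphism $A \to B$ over $d^{\ot 2n}$.
  Its class in $\C[b,e]$ is $[f_e]$, which lies in $\C_{b,e}$.
  Hence $f \approx_{b,e} f$ for all $e \in K$.
  By~\eqref{eq:separated}, $[f]$ lies in $\C_b$, and it maps to the given family.

  The last statement follows because every point contains the identity of $I$, by Lemma~\ref{lem:saturated}.
\end{proof}

\section{Structure sheaf}\label{sec:sheaf}

This section recovers $\C$ from the categories $\C_z$.
A functor $P$ from finite subsets of $\E$ to strict monoidal categories has a \emph{sheaf of germs} on $Z$.
Its stalk at $z$ is $\colim_{a \subseteq z} P(a)$.
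Its sections are the families of elements of stalks that are locally induced by a single element of some $P(a)$.
Let $\mathcal{O}$ be the sheaf of germs of $a \mapsto \C_a$.
Words are finite, so its stalk at $z$ is $\C_z$.

\begin{lemma}\label{lem:induction}
  Let $\mathcal{P}$ be an upward-closed collection of finite supersets of $a$.
  Suppose that $\mathcal{P}$ contains $b \supseteq a$ whenever $b \vdash K$ and $b,e \in \mathcal{P}$ for all $e \in K$.
  If every point of $O_a$ includes a member of $\mathcal{P}$, then $a \in \mathcal{P}$.
\end{lemma}
\begin{proof}
  Otherwise Zorn's lemma gives a set $z \supseteq a$ that is maximal among those including no member of $\mathcal{P}$.
  It is not a point, so there are $b \subseteq z$ and $K$ disjoint from $z$ with $b \vdash K$.
  By maximality, $z \cup \{e\}$ includes a member of $\mathcal{P}$ for each $e \in K$.
  Enlarge $b$ within $z$ until $b \supseteq a$ and all $b,e$ lie in $\mathcal{P}$.
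  Then $b \in \mathcal{P}$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:global}
  The strict monoidal functor $\C = \C_\emptyset \to \mathcal{O}(Z)$ is an isomorphism.
\end{proposition}
\begin{proof}
  It is bijective on objects because locally constant functions on $Z$ are constant.

  Suppose that $f,g \in \C_a(A,B)$ have the same germs throughout $O_a$.
  Applying Lemma~\ref{lem:induction} to the sets $b \supseteq a$ with $f=g$ in $\C_b$ shows that $f=g$.
  In particular the functor is faithful.

  Let $s \colon A \to B$ be a morphism of $\mathcal{O}(Z)$.
  Let $\mathcal{P}$ consist of those $b$ for which $s$ is induced on $O_b$ by a morphism of $\C_b$.
  Suppose that $b \vdash K$, and that $f_e \in \C_{b,e}(A,B)$ induces $s$ on $O_{b,e}$ for each $e \in K$.
  By the previous paragraph the $f_e$ are compatible, so they come from some $f \in \C_b(A,B)$.
  This $f$ induces $s$ on $O_b = \bigcup_{e \in K} O_{b,e}$.
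  Lemma~\ref{lem:induction} now gives $\emptyset \in \mathcal{P}$, so the functor is full.
\end{proof}

\begin{example}
  Let $\C$ be the category of finitely generated modules over a commutative noetherian ring $R$, and let $\E$ consist of all morphisms into $R$.
  Write $D(a) \subseteq \Spec(R)$ for the open set where all members of $a$ are surjective.
  They split locally there, so as in Lemma~\ref{lem:necessary} there is a map
  \[
    \C_a(A,B) \to \Hom\big(\widetilde{A}|_{D(a)}, \widetilde{B}|_{D(a)}\big).
  \]
  It is surjective by Deligne's formula, which identifies the codomain with $\colim_n \Hom(J^{\ot n} \ot A,B)$ for the product $J$ of the images of the members of $a$~\cite[Proposition~4.1]{brandenburg}.
  It is injective because a morphism of $\C$ that vanishes on $D(a)$ is annihilated by a power of $J$.

  Hence $a \vdash K$ exactly when $D(a) \subseteq \bigcup_{e \in K} D(e)$; for necessity take $A=R$ and $B = R/\sum_{e \in K} \operatorname{im}(e)$.
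  So $Z$ is $\Spec(R)$ together with the extra point $\E$.
  At a prime $\mathfrak{p}$, the morphisms $A \to B$ of the stalk are the $R_{\mathfrak{p}}$-linear maps $A_{\mathfrak{p}} \to B_{\mathfrak{p}}$.
\end{example}

\section{$\bigvee$-locality}\label{sec:local}

This section gives each stalk a largest proper central idempotent, without changing the global sections.
Let $T$ be the three-point space of nonempty subsets $t \subseteq \{0,1\}$, whose open sets are the upward-closed ones.
In superscripts we write its points as $0$, $1$, and $01$.

A cospan $F^0 \to F^{01} \leftarrow F^1$ of sheaves on $Z$ defines a sheaf on the spectral space $Z \times T$.
An open set there consists of open sets $Y_0,Y_1 \subseteq Y_{01}$ of $Z$.
A section is a triple $s_t \in F^t(Y_t)$ such that $s_0$ and $s_1$ map to restrictions of $s_{01}$.
The stalk at $(z,t)$ is $F^t_z$, and the global sections are those of the pullback of the cospan.
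By Proposition~\ref{prop:global}, \emph{any cospan with pullback $\mathcal{O}$ represents $\C$}.

Let $G^t$ be the sheaf of germs of $a \mapsto \C[a \times t]$, with stalks $\C[z \times t]$.
By Corollary~\ref{cor:invariant}, these sheaves form such a cospan.
We now enlarge it.

\begin{definition}
  The \emph{support} $|f|$ of a morphism $f$ of $G^t(Y)$ is the set of $y \in Y$ such that, in $G^t_y$, the identity of $I$ factors through $A \ot f \ot B$ for some objects $A$ and $B$.
\end{definition}

Supports are open.
Both $|g \circ f|$ and $|g \ot f|$ are contained in $|g| \cap |f|$.
If the germ of $e \colon E \to I$ at $y$ is central, then
\begin{equation}\label{eq:support}
  y \in |e| \iff e \text{ has a section in } G^t_y.
\end{equation}
Indeed, any $g \colon A \ot B \to I$ satisfies $g \circ (A \ot e \ot B) = e \circ (g \ot E) \circ (A \ot \sigma_B)$.

The next definition resembles the completion in~\cite[Section~13]{bh}, where objects are paired with down-sets of central idempotents.

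\begin{definition}
  A \emph{$t$-weight} is a function $\alpha \colon Z \to t \cup \{2\}$ such that every set $\{y \mid \alpha(y) \geq k\}$ is open.
  For a nonempty open set $Y$, define a strict monoidal category $H^t(Y)$:
  \begin{itemize}
    \item objects are pairs $(A,\alpha)$ of an object of $\C$ and a $t$-weight;
    \item morphisms $(A,\alpha) \to (B,\beta)$ are those $f \colon A \to B$ in $G^t(Y)$ with $\alpha \leq \beta$ throughout $|f|$;
    \item $(A,\alpha) \ot (B,\beta) = (A \ot B, \min(\alpha,\beta))$, and the unit is $(I,2)$;
    \item morphisms are composed and tensored as in $G^t(Y)$.
  \end{itemize}
  Let $H^t(\emptyset)$ be terminal.
\end{definition}

This is well defined by the inclusions of supports above.
It is a sheaf because any two nonempty open sets meet and the condition on morphisms is local.
Forgetting weights is a faithful strict monoidal functor $H^t_z \to G^t_z$.
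It has a fully faithful section $A \mapsto (A,2)$, which preserves central idempotents, with the same half-braidings.

\begin{proposition}\label{prop:local}
  Every stalk $H^t_z$ is $\bigvee$-local.
\end{proposition}
\begin{proof}
  Let $\mu$ be the weight with value $\max(t)$ on the closure of $\{z\}$, and value $2$ elsewhere.
  The identity of $I$ is a central idempotent $(I,\mu) \to (I,2)$.
  It is not invertible in $H^t_z$, because the identity of $I$ has support $Z$ and $\mu(z)<2$.
  We show that it is the largest central idempotent other than $1$.

  Let $v \colon (V,\alpha) \to (I,2)$ be a central idempotent of $H^t_z$, and represent it near $z$.
  Its germ in $G^t_z$ is central, using the components of its half-braiding at the objects $(A,2)$.
  Consider the open set
  \[
    Y = \{ y \in |v| \mid \alpha(y) = 2 \}.
  \]
  If $z \in Y$, then $v$ has a section in $G^t_z$ by~\eqref{eq:support}.
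  Because $\alpha = 2$ near $z$, that section is a morphism of $H^t_z$.
  So $v=1$.

  If $z \notin Y$, then $Y$ misses the closure of $\{z\}$, and so $\alpha \leq \mu$ throughout $|v|$.
  Thus $v$ factors through $(I,\mu)$.
\end{proof}

\begin{lemma}\label{lem:weightedjoins}
  Let $w$ be a universal join of $u_1,\ldots,u_n$ in $\C$, with $n \geq 1$.
  Then every local morphism of $G^t$ with domain of the form $A \ot W$ has support in $\bigcup |u_i|$.
  Moreover, $w$ is the join of the $u_i$ in $\ZI(H^t_z)$.
\end{lemma}
\begin{proof}
  A central idempotent $u$ of $\C$ has $|u| = O_{\{u\}}$, by~\eqref{eq:support} and Lemmas~\ref{lem:central} and~\ref{lem:saturated}.
  So $|w| \subseteq \bigcup |u_i|$ by Proposition~\ref{prop:covers}.
  The identity of $A \ot W$ factors through the isomorphism $A \ot W \ot w$, which gives the first claim.

  Let $v \colon (V,\alpha) \to (I,2)$ be a central idempotent of $H^t_z$ with $u_i = v \circ m_i$.
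  Near $z$ we have $|u_i| \subseteq |m_i|$, so $\alpha = 2$ on $\bigcup |u_i|$ near $z$.
  Lemma~\ref{lem:joins} gives $m \colon W \to V$ in $G^t_z$ with $w = v \circ m$.
  By the first claim, $m$ is a morphism $(W,2) \to (V,\alpha)$.
\end{proof}

\begin{lemma}\label{lem:pullback}
  The sheaves $H^t$ form a cospan with pullback $\mathcal{O}$.
\end{lemma}
\begin{proof}
  The maps $G^0 \to G^{01} \leftarrow G^1$ have a strict monoidal retraction, so they leave supports unchanged.
  They therefore induce $H^0 \to H^{01} \leftarrow H^1$.
  The pullback can be computed on stalks.
  The weight of any of its objects takes values in both $\{0,2\}$ and $\{1,2\}$, so it is constantly $2$.
  Hence the pullback is that of the $G^t$.
\end{proof}

\begin{proof}[Proof of Theorem B]
  Let $\E$ consist of the central idempotents only.
  By Lemma~\ref{lem:pullback} and Proposition~\ref{prop:local}, the $H^t$ give a representation of $\C$ on $Z \times T$ with $\bigvee$-local stalks.

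  Each point $z$ is now a filter, by Lemma~\ref{lem:saturated}.
  Every morphism over a central idempotent agrees with itself.
  So Corollary~\ref{cor:invariant} shows that $[f]=[g]$ exactly when $f \approx_z g$.
  In other words,
  \[
    G^t_z(A,B) = \colim_{u \in z} \C(U \ot A,B).
  \]
  Filtered colimits of sets commute with finite limits.
  Hence a universal join $w$ of $u_1,\ldots,u_n$ in $\C$ is a universal join in $G^t_z$.

  Let $n \geq 1$, and let $h_i \colon (A \ot U_i,\alpha) \to (B,\beta)$ be compatible morphisms of $H^t_z$.
  They extend uniquely to $h \colon A \ot W \to B$ in $G^t_z$.
  At points of $|u_i|$ the morphism $U_i \to W$ is invertible.
  So $|h| \subseteq \bigcup |h_i|$ near $z$, by Lemma~\ref{lem:weightedjoins}.
  Thus $h$ is a morphism $(A \ot W,\alpha) \to (B,\beta)$ of $H^t_z$.
\end{proof}

\section{Projectivity}\label{sec:projective}

It remains to make the tensor unit projective.
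We adjoin formal finite colimits, and give the new objects a degree that keeps them out of the global sections.

For a small strict monoidal category $\cat{D}$, let $\widehat{\cat{D}}$ be the following model of its free finite cocompletion.
Objects are diagrams $P \colon J \to \cat{D}$, where $J$ is a finite category whose objects and morphisms are numbered by initial segments of $\mathbb{N}$.
Morphisms are natural transformations between the presheaves $\colim_j \cat{D}(-,P_j)$, so that
\[
  \widehat{\cat{D}}(P,Q) = \textstyle\lim_j \colim_k \cat{D}(P_j,Q_k).
\]
Thus $\widehat{\cat{D}}$ is equivalent to the category of finitely presentable presheaves.
It has finite colimits, computed pointwise.

Day convolution~\cite{day} is given by the diagram $(j,k) \mapsto P_j \ot Q_k$.
Numbering products lexicographically makes $\widehat{\cat{D}}$ strict monoidal, with $\cat{D}$ as a full monoidal subcategory.
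The formula for morphisms shows that $\cat{D} \mapsto \widehat{\cat{D}}$ is functorial for strict monoidal functors and preserves filtered colimits.

Let $\cat{M}$ be the category of natural numbers and matrices over $\mathbb{F}_2$, strict monoidal under direct sum.
Its tensor unit $0$ is a zero object.

\begin{definition}
  For $t \in T$, let $\cat{D}\langle t \rangle$ be the full monoidal subcategory of $\widehat{\cat{D}} \times \cat{M}^t$ on the objects $(A,0)$ with $A \in \cat{D}$, and all objects $(P,n)$ with $n \neq 0$.
  Call $n \in \mathbb{N}^t$ the \emph{degree}, and identify $\cat{D}$ with the part of degree $0$.
\end{definition}

\begin{proposition}\label{prop:projective}
  The inclusion induces an isomorphism $\ZI(\cat{D}) \simeq \ZI(\cat{D}\langle t \rangle)$.
  If $\cat{D}$ is $\bigvee$-local, then $\cat{D}\langle t \rangle$ is hyperlocal.
\end{proposition}
\begin{proof}
  A half-braiding in $\cat{D}$ extends componentwise to diagrams, so the inclusion preserves central idempotents.
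  Conversely, the degree $n$ of a central idempotent satisfies $n+n=n$.
  So it lies in $\cat{D}$, and its half-braiding restricts to $\cat{D}$.
  The orders coincide because the inclusion is full and faithful.

  Let $(P_i,n_i) \to (P,n)$ be a finite jointly epic family.
  Let $g,h \colon P \to Q$ be the cokernel pair of $\coprod P_i \to P$ in $\widehat{\cat{D}}$, and pick $m \neq 0$.
  The morphisms $(g,0)$ and $(h,0)$ from $(P,n)$ to $(Q,m)$ coincide on the family, so $g=h$.
  Hence $\coprod P_i \to P$ is a pointwise surjection of presheaves.
  Evaluating at $I$, every morphism $I \to P$ factors through some $P_i$.
  The second components impose no condition, because $0$ is initial in $\cat{M}^t$.
\end{proof}

\begin{proof}[Proof of Theorem A]
  Let $\E$ be the set of all central morphisms.
  Let $F^t$ be the sheafification of $Y \mapsto H^t(Y)\langle t \rangle$.
  Its stalks are $H^t_z\langle t \rangle$, which are hyperlocal by Propositions~\ref{prop:local} and~\ref{prop:projective}.

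  Extending degrees by zero gives a cospan $F^0 \to F^{01} \leftarrow F^1$.
  An object in a stalk of its pullback has degree in both $\mathbb{N} \times \{0\}$ and $\{0\} \times \mathbb{N}$, and so has degree $0$.
  The pullback is therefore that of the $H^t$, which is $\mathcal{O}$ by Lemma~\ref{lem:pullback}.
  So the cospan represents $\C$ on $Z \times T$.

  The germ functor at $(z,t)$ is the composite
  \[
    \C \to \C[z \times t] \to H^t_z \to H^t_z\langle t \rangle.
  \]
  Each factor preserves central idempotents.
  The claim about joins follows from Lemma~\ref{lem:weightedjoins} and Proposition~\ref{prop:projective}.

  A nonempty finite cover $K \subseteq \E$ meets $z$ by Proposition~\ref{prop:covers}, and so has a split epic member in the stalk.
  Conversely, suppose that $K$ is jointly epic in every stalk.
  Then it has a split epic member in every stalk, by hyperlocality, and is a cover by Lemma~\ref{lem:necessary}.
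\end{proof}

If $\C$ is symmetric, one may instead let $\E$ consist of all morphisms into $I$, with the symmetry as half-braiding.
The symmetry is then natural in $\C[\lambda]$, and it passes to weights and to diagrams.
So in that case Theorem~A holds with a sheaf of symmetric monoidal categories.

\section{Non-spatial frames}\label{sec:frames}

This section removes spatiality from~\cite[Theorem~9.4]{bh} in the braided case while keeping its stalks; only the points change.
Let $\C$ be braided, with universal joins of central idempotents in the sense of~\cite[Definition~3.1]{bh}.
Then $L = \ZI(\C)$ is a frame, and each $u \mapsto \C(A \ot U,B)$ is a sheaf on $L$.
For a filter $x$, the monoidal category $\C\|_x$ has the objects of $\C$ and the sets of morphisms $\colim_{u \in x} \C(A \ot U,B)$.
By~\cite[Lemma~7.4]{bh}, $\ZI(\C\|_x)$ is the quotient of $L$ in which $[v] \leq [w]$ when $u \wedge v \leq w$ for some $u \in x$.

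As in Birkhoff's subdirect representation theorem, let $X$ be the set of filters that are maximal among those omitting some given element of $L$.
Give it the basic open sets $O_u = \{x \mid u \in x\}$.
Let $F$ be the sheaf of germs on $X$, with stalks $\C\|_x$.

\begin{theorem}\label{thm:frames}
  The stalks of $F$ are $\bigvee$-local, and $\C \to F(X)$ is full and faithful.
  It is an equivalence if, for all pairwise disjoint $w_k \in L$ with join $1$ and all objects $A_k$, there is an object $A$ with $A \ot W_k \simeq A_k \ot W_k$.
\end{theorem}
\begin{proof}
  Let $x$ be maximal among the filters omitting $w$, so that $[w] \neq 1$.
  If $v \notin x$, then the filter generated by $x$ and $v$ contains $w$, so $[v] \leq [w]$.
  Thus $[w]$ is the largest element other than $1$, and $\C\|_x$ is $\bigvee$-local.

  Next we claim that
  \begin{equation}\label{eq:enough}
    O_u \subseteq \bigcup O_{u_i} \quad\implies\quad u \leq \bigvee u_i.
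  \end{equation}
  If the inequality fails, Zorn's lemma gives a filter containing $u$ that is maximal among those omitting $\bigvee u_i$.
  It lies in $O_u$ but in no $O_{u_i}$.

  Suppose that $f,g \colon A \ot U \to B$ have the same germs throughout $O_u$.
  By~\eqref{eq:enough}, the elements $v \leq u$ on which they coincide have join $u$, so $f=g$.
  A morphism $A \to B$ of $F(X)$ is given by morphisms $f_i \colon A \ot U_i \to B$ with $X = \bigcup O_{u_i}$.
  They coincide on $u_i \wedge u_j$ by what we just showed, and $\bigvee u_i = 1$ by~\eqref{eq:enough}.
  So they glue to a unique morphism of $\C$.

  An object of $F(X)$ is a partition of $X$ into open sets $Y_k$ with objects $A_k$ of $\C$.
  Set $w_k = \bigvee \{u \mid O_u \subseteq Y_k\}$.
  These elements are pairwise disjoint and have join $1$, by~\eqref{eq:enough} and distributivity.
  Because $Y_k \subseteq O_{w_k}$, an object $A$ as in the statement is isomorphic to $A_k$ over $Y_k$ for every $k$.
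\end{proof}

The condition on objects holds, for instance, whenever $L$ is connected.
Example~\ref{ex:empty} below shows that it cannot simply be dropped, even when $L$ is spatial.

\section{Counterexamples}\label{sec:counter}

This section shows that the restrictions in Theorems~A and~B are needed.
The first two examples show that filter quotients cannot serve as stalks in general.

\begin{example}
  Take the four-element Boolean algebra as a monoidal category, and adjoin an automorphism $\varepsilon$ of $I$ of order two, leaving all other sets of morphisms unchanged.
  The result $\C$ is symmetric monoidal, with the same four central idempotents.
  It is stiff: each square in~\cite[Definition~3.1]{bh} either consists of isomorphisms or has no cone with vertex $I$.

  The filter $x=\{1\}$ gives $\C\|_x = \C$, which is not $\vee$-local.
  Every other filter identifies $\varepsilon$ with the identity.
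  So no space of filters yields a representation by $\vee$-local categories $\C\|_x$.
\end{example}

\begin{example}
  This is modelled on the behaviour of Pierce stalks of noncommutative rings~\cite{bs}.
  Let $\C$ be the partially ordered monoid of sequences of binary relations on $\{1,2\}$ that are eventually constant, with eventual value contained in the diagonal.
  Every term of a central idempotent commutes with all relations, so it is empty or the diagonal.
  Hence $\ZI(\C)$ is the algebra of finite and cofinite subsets of $\mathbb{N}$, and $\C$ has universal finite joins, computed termwise.

  At the prime filter $x$ of cofinite sets, $\C\|_x$ is equivalent to the four-element Boolean algebra of eventual values.
  This is not $\vee$-local.
  So~\cite[Lemma~8.2]{bh} fails without the braiding assumed in~\cite[Lemma~7.4]{bh}.
\end{example}

The next three examples concern the words `nonempty', `finite', and `central'.

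\begin{example}\label{ex:empty}
  Let $\C$ consist of the pairs of vector spaces of finite dimensions $(n,n)$, $(n,0)$, or $(0,n)$, with all pairs of linear maps.
  Its central idempotents are $0$, $U=(1,0)$, $V=(0,1)$, and $I$, and it has universal joins.
  Suppose that a representation with $\vee$-local stalks preserved these central idempotents, the join $u \vee v = 1$, and the empty join $0$.

  Then the base space would be the disjoint union of the open set where $u$ is invertible and the open set where $v$ is invertible.
  Gluing $(1,1)$ on the first to $(2,2)$ on the second gives an object $A$ with $A \ot U \simeq (1,0)$ and $A \ot V \simeq (0,2)$.
  There is no such object in $\C$.
  In particular, the sheaf condition of~\cite[Proposition~6.3]{bh} must be read as a condition on morphisms only.
\end{example}

\begin{example}
  Let $\C$ be a nontrivial atomless complete Boolean algebra.
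  Every subset with join $1$ is a cover.
  In any representation, the elements that split in a given stalk form a filter.
  If this filter meets every cover, then it is improper: otherwise it is an ultrafilter, and its complement is a cover.
  This cannot happen in every stalk, because $0 \to 1$ is not invertible in $\C$.
\end{example}

\begin{example}
  Let $M_n$ be the commutative monoid with unit $1$ and further elements $0$, $\kappa$, $\kappa'$, $g_1,\ldots,g_n$, $h_1,\ldots,h_n$.
  Set $g_ih_j = \kappa$ for $i<j$ and $g_ih_j = \kappa'$ for $i>j$, and let all other products of nonunits be $0$.
  Increasing injections of indices induce homomorphisms.

  Let $\C$ have the natural numbers as objects.
  A morphism $n \to m$ is a pair of an increasing injection $\theta \colon \{1,\ldots,m\} \to \{1,\ldots,n\}$ and a label $\mu \in M_n$.
  Composition is $(\theta',\mu') \circ (\theta,\mu) = (\theta\theta', \mu \cdot \theta_*\mu')$.
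  The tensor product juxtaposes the injections and multiplies the shifted labels.

  Let $e,g,h \colon 1 \to 0$ have labels $1$, $g_1$, and $h_1$.
  A morphism over $e$ agrees with itself exactly when neither its injection nor its label involves the first index.
  So $\{e\}$ is a cover.
  Now $g \ot h = \kappa \circ (e \ot e)$ and $h \ot g = \kappa' \circ (e \ot e)$.
  Endomorphisms of the unit commute in every monoidal category, so in a stalk where $e$ has a section $s$,
  \[
    \kappa = (g \circ s) \ot (h \circ s) = (h \circ s) \ot (g \circ s) = \kappa'.
  \]
  Hence no representation splits $e$ in every stalk.
\end{example}

Finally, splitting all central covers can be incompatible with keeping joins universal.
So Theorems~A and~B cannot be merged, even for symmetric $\C$.

\begin{example}\label{ex:merge}
  Work over $k=\mathbb{F}_2$.
  Let $\cat{V}$ be the symmetric monoidal category of~\cite[Section~1.5]{venkatesh}.
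  Its objects are finite-dimensional vector spaces with an operator $d$ satisfying $d^2=0$.
  The operator acts on tensor products as a derivation, and the symmetry is $c(x \ot y) = y \ot x + dy \ot dx$.

  Let $P$ have basis $x,dx$.
  Define $e \colon P \to I$ by $e(x)=1$, and $i \colon I \to P$ by $i(1)=dx$.
  Then $\{e\}$ is a cover, since $e$ splits as a linear map.
  Define $\psi \colon P \ot P \to P$ by
  \[
    \psi(x \ot x) = 0, \qquad \psi(x \ot dx) = \psi(dx \ot x) = x, \qquad \psi(dx \ot dx) = dx.
  \]
  It commutes with $d$, and $\psi + \psi \circ c = i \circ (e \ot e)$.

  Let $R = I \oplus P_1 \oplus P_2 \oplus P_3$, with each $P_j = P$, be the commutative algebra with unit $I$ whose only other nonzero products are $\psi \colon P_1 \ot P_2 \to P_3$ and $\psi \circ c \colon P_2 \ot P_1 \to P_3$.
  Let $\cat{K}$ be the symmetric monoidal category of free $R$-modules, so that $\cat{K}(A,B) = \cat{V}(A,R \ot B)$.
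  The set $\{e\}$ is still a cover in $\cat{K}$.
  The inclusions of $P_1$ and $P_2$ give $g,h \colon P \to I$ in $\cat{K}$, and $i \colon I \to P_3$ gives a nonzero $\kappa \colon I \to I$, with
  \[
    g \ot h + h \ot g = \kappa \circ (e \ot e).
  \]

  Let $\cat{D}$ be the opposite of a skeleton of the category of countable modules over $S = k[\xi,\eta]/(\xi\eta)$.
  The objects $U = S[\xi^{-1}]$ and $V = S[\eta^{-1}]$ are central idempotents with $U \ot V = 0$ and universal join $W = U \oplus V$.
  Write $w = w_1 + w_2$, where $w_1$ vanishes on $V$ and $w_2$ on $U$.
  The quotient module $N = W/S$ gives $\partial \colon N \to W$ in $\cat{D}$.
  The morphism $\varphi = w_1 \circ \partial = w_2 \circ \partial$ is nonzero, because $(1,0) \in W$ does not lie in $S$.

  Let $\C = \cat{K} \ot_k \cat{D}$, whose objects are pairs and whose spaces of morphisms are tensor products.
  Here $\{e\}$ is a central cover, $w$ is a universal join of $u$ and $v$, and $\kappa \circ \varphi \neq 0$.
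  Consider the morphisms
  \[
    f = g \ot h \ot w_1 + g \ot h \ot w_2,
    \qquad
    f' = g \ot h \ot w_1 + h \ot g \ot w_2
  \]
  from $P \ot P \ot W$ to $I$.
  Their composites with $P \ot P \ot \partial$ are $e \ot e \ot 0$ and $e \ot e \ot (\kappa \circ \varphi)$.

  Suppose that in some stalk $e$ has a section $s$ and $U \to W \leftarrow V$ is jointly epic.
  The morphisms $f \circ (s \ot s \ot W)$ and $f' \circ (s \ot s \ot W)$ coincide on $U$.
  They also coincide on $V$, because $g \circ s$ and $h \circ s$ commute.
  So they are equal.
  Precomposing with $\partial$ shows that $\kappa \circ \varphi$ and $0$ have the same germ.
  This cannot happen in every stalk of a representation.
\end{example}

\section{Further work}\label{sec:further}

The unconditional theorems give less control over the stalks than the filter quotients of~\cite{bh} do.
This leaves some questions.
\begin{itemize}
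  \item The enlargements of Sections~\ref{sec:local} and~\ref{sec:projective} make no provision for internal homs. If $\C$ is closed, can the stalks and germ functors in Theorem~A be chosen closed?
  \item The category of Example~\ref{ex:merge} is not stiff. Can Theorems~A and~B be merged for stiff categories?
  \item For which monoidal functors is the pair $(Z,\mathcal{O})$ functorial, and how does $Z$ compare with the spectrum of~\cite{lz} for compactly generated categories?
\end{itemize}

\end{document}
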